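\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{nb}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{\bf Blow-up rate, profile and geometry of the blow-up graph for the wave equation with a logarithmic nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the blow-up of arbitrary solutions of
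$$\partial_t^2u-\Delta u=u\log^a(2+u^2),\qquad a>2,$$
in every space dimension, with no assumption of sign, size or symmetry. This equation is not even asymptotically scale invariant. We prove that, at every point of the blow-up graph, the blow-up rate is that of the associated ODE, measured in proper time. The graph has no characteristic point and is semiconcave. On an open set of full measure it is $C^1$, and the profile is a Lorentz transform of the ODE solution. Finally, for open sets of initial data, the graph has spacelike corners. This geometry differs from that of the power nonlinearity already in one dimension, where characteristic points exist and are the only corners.
\end{abstract}

\section{Introduction}

We study the singularities of real-valued solutions of
\begin{equation}\label{eq}
\left\{\begin{array}{l}
\partial_t^2u=\Delta u+f(u),\qquad x\in\R^N,\ t\ge0,\\[1mm]
(u,\partial_tu)(0)=(u_0,u_1)\in H^1_{loc,u}(\R^N)\times L^2_{loc,u}(\R^N),
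\end{array}\right.
\end{equation}
where $N\ge1$ and
\begin{equation}\label{f}
f(u)=u\log^a(2+u^2),\qquad a>2 .
\end{equation}
The norms of $L^2_{loc,u}$ and $H^1_{loc,u}$ are the suprema of the $L^2$ and $H^1$ norms over unit balls.

Nonlinearities which are linear up to a logarithm come from the wave mechanics of Bia{\l}ynicki-Birula and Mycielski \cite{BM}. Their mathematical study goes back to Cazenave and Haraux \cite{CH}. The value $a=2$ is the threshold for blow-up in the ODE $u''=f(u)$. For its role in global existence and controllability, see Zuazua \cite{Zu} and Cannarsa, Komornik and Loreti \cite{CKL}. For the heat equation, such weak sources are known to produce singularities unlike those of a power source, governed by a Hamilton--Jacobi equation (see Galaktionov and V\'azquez \cite{GV}).

Problem \eqref{eq} is locally well posed. A solution which is not global is defined on its maximal influence domain
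$$D=\{(x,t)\;|\;0\le t<T(x)\},$$
where $T$ is finite and $1$-Lipschitz (see Alinhac \cite{Al}). The graph $\Gamma$ of $T$ is the blow-up graph. We say that $x_0$ is \emph{non-characteristic} if $T(x)\ge T(x_0)-\delta|x-x_0|$ near $x_0$ for some $\delta<1$, and \emph{characteristic} otherwise. The survey \cite{Za} singles out four questions. What is the blow-up rate? What is the profile? How regular is $\Gamma$? Are there characteristic points?

Consider first the pure power $|u|^{p-1}u$, with $p>1$ and $(N-1)(p-1)\le4$. Building on Antonini and Merle \cite{AM}, Merle and Zaag \cite{MZ03,MZ05a,MZ05b} showed that the rate at non-characteristic points is that of the ODE. When $N=1$, they answered all four questions \cite{MZ07,MZ08,MZ12a,MZ12b}. Characteristic points exist and are isolated corners with slopes $\pm1$. Elsewhere $T$ is $C^1$ and the profile is a Lorentz transform of the ODE solution. When $N\ge2$, regularity of $\Gamma$ is known under additional assumptions, such as the conditions on the data in Caffarelli and Friedman \cite{CF}, or closeness to an explicit profile in \cite{MZ15}.

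Hamza and Zaag \cite{HZ1} asked whether this theory depends on scale invariance. For
\begin{equation}\label{HZ}
f(u)=|u|^{p-1}u\log^a(2+u^2),\qquad p>1,
\end{equation}
they obtained the ODE rate at non-characteristic points when $N=1$. This was extended to higher dimensions in \cite{HZ2}, and to iterated logarithms by Roy and Zaag \cite{RZ}. For $a<0$, it was extended to the conformal exponent in \cite{Ha} and to characteristic points in one dimension in \cite{HZ3}. In all these works the limiting equation in similarity variables is that of the pure power, so that scale invariance is recovered asymptotically.

Here we treat $p=1$, where no scale invariant wave equation is available in the limit, and we answer the four questions in every dimension. To our knowledge, none of them had been answered for \eqref{eq}, even for $N=1$.

\medskip

We begin with the ODE. Set
$$\nu=\frac2{a-2},\qquad \mu=1+\nu=\frac{a\nu}2,\qquad \kappa=\frac12\Big(\frac\nu2\Big)^\nu,\qquad \gamma=\frac a{a-1},\qquad F(u)=\int_0^uf .$$
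Define $\Psi(\tau)$ for $\tau>0$ by $\int_{\Psi(\tau)}^\infty(2F)^{-1/2}=\tau$. Then $\Psi''=f(\Psi)$ and, by Lemma \ref{A1},
\begin{equation}\label{psi}
\Psi(\tau)\sim\psi(\tau):=\exp\big(\kappa\tau^{-\nu}+\tfrac12\big)\qquad\text{as }\tau\to0 .
\end{equation}
Multiplying $\tau$ by a Lorentz factor changes the order of magnitude of $\psi(\tau)$. A sharp estimate must therefore be written in proper time, and not in terms of $T(x_0)-t$.

Let $\langle(x,t),(x',t')\rangle=tt'-x\cdot x'$, and let $\HH=\{X\in\R^{N+1}\,|\,\langle X,X\rangle=1,\ X_{N+1}>0\}$ be the hyperbolic space. For $d\in\R^N$ with $|d|<1$, let $\mathcal T_d$ be the Lorentz boost which sends $(0,1)$ to $n_d=(d,1)/\sqrt{1-|d|^2}$. Throughout the paper,
\begin{equation}\label{q}
\tau=e^{-s},\qquad q=\nu\kappa\tau^{-\nu}=\frac d{ds}\log\psi(\tau).
\end{equation}
The local theory gives $t_0>0$, depending only on $N$, $a$ and the norm of the data, such that $(u,\partial_tu)$ is bounded in $H^1_{loc,u}\times L^2_{loc,u}$ on $[0,2t_0]$. Fix a smooth function $\chi(t)$ equal to $0$ for $t\le t_0/2$ and to $1$ for $t\ge t_0$. For $z\in\overline D$, our similarity variables are
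\begin{equation}\label{w}
w_{z,d}(y,s)=\frac{(\chi u)(z-\tau X)}{\psi(\tau)},\qquad X=\mathcal T_d\Big(\frac y{\sqrt q},\sqrt{1+\frac{|y|^2}q}\Big),\qquad y\in\R^N.
\end{equation}
Thus we observe $u$ at proper time $\tau$ before $z$, in a window of width about $\tau^{1+\nu/2}$ around the line $z-\R_+n_d$. For $z\in\Gamma$, fixed $d$ and bounded $y$, the cut-off plays no role when $s$ is large.

As $s\to\infty$, the equation for $w$ (see \eqref{eqw} below) formally becomes \emph{parabolic}:
\begin{equation}\label{heat}
2\partial_sw=\cL w+g(w),\qquad \cL=\Delta-\nu y\cdot\nabla,\qquad g(w)=(\mu\log w^2+N)w .
\end{equation}
The exact solution $\Psi(\langle n_d,z-(x,t)\rangle)$ of the wave equation corresponds in this limit to the stationary solution
$$\Phi(y)=e^{-|y|^2/2}.$$

Our strategy follows the order used in \cite{HZ1}: a rough bound, then a Lyapunov functional, then the sharp bound. The steps themselves are different. The rough bound is proved on the hyperboloids $z-\tau\HH$. We touch the $L^2$ norm from above by a time translate of a corrected ODE solution, and we obtain a contradiction from a concavity inequality of Levine's type \cite{Le}. This bound allows us to treat the hyperbolic terms as errors in a Gaussian weighted energy, like the one of Giga and Kohn \cite{GK}. All the upper bounds are uniform in $z$ and $d$. The geometry of $\Gamma$ then follows by comparing different vertices $z$.

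In Theorems \ref{T1}--\ref{T3}, $u$ is any solution of \eqref{eq}--\eqref{f} which is not global. We fix an arbitrary $T_1>0$. The constants depend only on $N$, $a$, $T_1$ and a bound for the norm of $(u_0,u_1)$.

\begin{thm}[Blow-up rate at every point]\label{T1}
There exist positive constants $s_0$, $K$, $R_0$, $\eps_0$ and $\delta<1$ with the following properties.

i) For all $z\in\overline D\cap\{t\le T_1\}$, all $|d|<1$ and all $s\ge s_0$,
$$\|w_{z,d}(s)\|_{H^1(|y|<R_0)}+q^{-1/2}\|\partial_sw_{z,d}(s)\|_{L^2(|y|<R_0)}\le K .$$

ii) If $z=(x_0,T(x_0))$ and $T(x_0)\le T_1$, there is $d$ such that
\begin{equation}\label{dir}
|d|\le\delta\qquad\text{and}\qquad\|w_{z,d}(s)\|_{L^2(|y|<R_0)}\ge\eps_0\quad\text{for all }s\ge s_0 .
\end{equation}
\end{thm}

A vector $d$ satisfying \eqref{dir} is called a \emph{blow-up direction} at $x_0$.

\begin{thm}[The blow-up graph is spacelike and semiconcave]\label{T2}
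Every point of $\R^N$ is non-characteristic, and $T$ is locally $\delta$-Lipschitz on $\{T<T_1\}$. If $T(x_0)\le T_1$ and $d$ is a blow-up direction at $x_0$, then
\begin{equation}\label{semi}
T(x)\le T(x_0)+d\cdot(x-x_0)+K|x-x_0|^\gamma\qquad\text{for all }x\in\R^N.
\end{equation}
\end{thm}

\begin{nb}
By \eqref{semi}, $d=\nabla T(x_0)$ whenever this gradient exists, and $T$ is locally semiconcave with modulus $Kr^{\gamma-1}$. Hence the set where $T$ is not differentiable is countably $\cH^{N-1}$-rectifiable (see \cite[Chapter 4]{CS}).
\end{nb}

\begin{thm}[Blow-up profile]\label{T3}
There is an open set $\mathcal R\subset\R^N$, whose complement has measure zero, such that $T\in C^1(\mathcal R)$ and, for all $x_0\in\mathcal R$,
$$w_{(x_0,T(x_0)),\nabla T(x_0)}(s)\to\pm\Phi\quad\text{in }L^2_{loc}(\R^N)\text{ as }s\to\infty .$$
\end{thm}

The exceptional set cannot be removed, even for generic data.

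\begin{thm}[Stable spacelike corners]\label{T4}
Let $d_1,\dots,d_k$, $k\ge2$, be distinct points of the open unit ball. There is $r>0$ such that, for every $\eta>0$, one can find $\epsilon>0$ and an open set of initial data, containing smooth compactly supported data, for which
$$\big|T(x)-\epsilon-\min_jd_j\cdot x\big|\le\eta\epsilon\qquad\text{and}\qquad\min_j|\nabla T(x)-d_j|\le\eta$$
for $|x|\le r\epsilon$, the second inequality holding wherever $\nabla T$ exists. For small $\eta$, the set where $T$ is not differentiable has positive $(N-1)$-dimensional Hausdorff measure.
\end{thm}

\begin{nb}
Theorems \ref{T2} and \ref{T4} are both false for the pure power when $N=1$, by \cite{MZ12a} and \cite{MZ08}. So the ODE rate survives the complete loss of scale invariance, while the geometry of the blow-up graph does not. As a heuristic explanation, $\theta=\Psi^{-1}(|u|)$ solves $(\partial_t\theta)^2-|\nabla\theta|^2=1$ to leading order, and the corners are shocks of this Hamilton--Jacobi equation. We do not use this in the proofs.
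\end{nb}

\begin{nb}
We do not classify the profiles outside $\mathcal R$, and we do not prove that the exponent $\gamma$ is optimal. The method is specific to $p=1$. In particular, it says nothing about the superconformal powers mentioned in \cite{HZ1}.
\end{nb}

Section \ref{S2} contains the rough bounds. In Section \ref{S3} we build the Lyapunov functional and prove Theorems \ref{T1} and \ref{T2}. Theorems \ref{T3} and \ref{T4} are proved in Section \ref{S4}. Some elementary facts are collected in the appendix.

\section{Rough bounds on hyperboloids}\label{S2}

We work in a setting which also covers the construction of Theorem \ref{T4}. Let $z\in\R^{N+1}$, let $u$ be an $H^1_{loc}$ function on the open cone $\{z-\tau X\,|\,\tau>0,\ X\in\HH\}$, and put $h=\partial_t^2u-\Delta u-f(u)$. We regard $u$ and $h$ as functions of $(X,s)$, and we write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(\HH)$. Given $M\ge1$, the pair $(u,z)$ is called \emph{admissible} if
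\begin{equation}\label{adm}
u=0\text{ for }\tau X_{N+1}\ge M,\qquad h\in C(\R;L^2(\HH)),\qquad\|h(s)\|\le M\psi(\tau)e^{-\sqrt q}.
\end{equation}
An admissible pair is called \emph{singular} if it has two more properties. First, $\|h(s)\|=O(\tau^{-m})$ as $s\to\infty$, where $m=m(N)\ge1$ is given by Lemma \ref{A3}. Second, after some time earlier than that of $z$, $u$ coincides with a solution of $\partial_t^2u=\Delta u+f(u)$ whose blow-up graph meets the closed cone exactly at $z$.

By Lemma \ref{A3}, if $u$ solves \eqref{eq}, then $(\chi u,z)$ is admissible for all $z\in\overline D\cap\{t\le T_1+1\}$, with a single constant $M$. From now on, $C$ and $c$ denote positive constants depending only on $N$ and $a$, while $K$ may also depend on $M$.

For an admissible pair, $\partial_t^2u-\Delta u\in L^2_{loc}$. By the linear energy inequality, the mollifications of $u$ converge to $u$ in $C(H^1(\HH))\cap C^1(L^2(\HH))$ on compact intervals of $s$. This justifies the energy identities below. The support of $u(s)$ has measure at most $K\tau^{-N}$.

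\subsection{Classical energy estimates}

Let $(u,z)$ be admissible. Put $\ell=\log(2+u^2)$, $G(u)=uf(u)-2F(u)\ge0$, $U=\tau^{\frac{N-1}2}u$ and $S=\tau^{\frac{N+3}2}h$. Since the wave operator is $\partial_\tau^2+\frac N\tau\partial_\tau-\tau^{-2}\Delta_\HH$, we have
\begin{equation}\label{eqU}
U_{ss}-\Delta_\HH U-\tfrac{(N-1)^2}4U=\tau^2\ell^aU+S .
\end{equation}
We introduce
$$H=\|U\|^2,\quad P=\|\nabla U\|^2-\tfrac{(N-1)^2}4H,\quad\Pi=2\tau^{N+1}\int_\HH F(u),\quad E=\|U_s\|^2+P-\Pi .$$
The spectrum of $-\Delta_\HH$ starts at $(N-1)^2/4$, so $P\ge0$. From \eqref{eqU} and the definition of $\Pi$,
\begin{align}
(\|U_s\|^2+P)'&=2\tau^2(\ell^aU,U_s)+2(S,U_s),\label{id1}\\
\Pi'&=2\tau^2(\ell^aU,U_s)-2\Pi+(N-1)\tau^{N+1}\int_\HH G(u),\label{id2}\\
\tfrac12H''&=2\|U_s\|^2-E+\tau^{N+1}\int_\HH G(u)+(S,U).\nonumber
\end{align}
Since $G\ge0$ and $H'^2\le4H\|U_s\|^2$, we deduce
\begin{equation}\label{conc}
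E'\le2\Pi+2(S,U_s),\qquad \frac H2(\log H)''\ge-E+\tau^{N+1}\int_\HH G(u)+(S,U),
\end{equation}
the second inequality holding where $H>0$.

\begin{lem}\label{tail}
There is $K_0$ such that, if $\tau\le M$, $B\ge2$, $H\le e^B$ and $B^*=B+K_0\log(BM/\tau)$, then
$$\tau^4\int_{\{\ell\ge B^*\}}\ell^{2a}U^2\le\frac{H+P}{B^2},\qquad\Pi\le\tau^2(B^*)^aH+\frac{H+P}B .$$
\end{lem}

\begin{proof}
If $K_0$ is large, then $\ell^{2a}e^{-2\ell/N}$ is decreasing and $e^\ell\le2u^2$ for $\ell\ge B^*$. On this set,
$$\ell^{2a}\le C(B^*)^{2a}e^{-2B^*/N}\tau^{-2(N-1)/N}|U|^{4/N}.$$
We use the Gagliardo--Nirenberg inequality $\int|U|^{2+4/N}\le CH^{2/N}(H+P)$. With $\lambda=BM/\tau\ge B$, the first integral is at most $CM^4(1+K_0)^{2a}\lambda^{2a-2K_0/N}(H+P)$. This gives the first bound for large $K_0$. The second follows from $2F(u)\le u^2\ell^a$ and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Comparison with translates of the ODE solution}

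\begin{prop}\label{rough}
If $(u,z)$ is admissible, then $v=u/\psi(\tau)$ satisfies, for all $s$,
$$\|v(s)\|_{H^1(\HH)}+\|v_s(s)\|\le K\exp(q^{1/10}).$$
\end{prop}

For $0<\beta\le\nu$ and $\alpha\ge0$, define
$$I_\beta(\alpha)=\nu\mu\big[(1+\alpha)^{a-1}-1\big]-\beta(1+\beta)\alpha,\qquad J_\beta(\alpha)=\frac{\nu^2(1+\alpha)^a}{\nu+\beta\alpha}-\nu-\beta\alpha\ge0 .$$

\begin{lem}\label{comp}
Let $0<\beta<\nu$ and $c_*>0$. There is $A_0=A_0(N,a,M,\beta,c_*)$ with the following property. Let $A\ge A_0$, $\tau_0\le M$ and $B(\theta)=2\kappa\theta^{-\nu}+A\theta^{-\beta}$. Assume that
\begin{equation}\label{IJ}
I_\beta(\alpha)-J_\beta(\alpha)\ge c_*\alpha(1+\alpha)^{a-2}\qquad\text{for }0\le\alpha\le A\tau_0^{\nu-\beta}/(2\kappa),
\end{equation}
and that $\max(H,E)\le e^{B(\tau_0)}$ at $\tau=\tau_0$. Then, for all $\tau\le\tau_0$,
$$H\le e^{B(\tau)},\qquad E\le\|U_s\|^2+P\le KB(\tau)^ae^{B(\tau)} .$$
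Here and in the proof, $K$ may depend on $\beta$, but not on $A$ or $\tau_0$.
\end{lem}

\begin{proof}
Given $0\le\epsilon<\tau\le\tau_0$, we write $\theta=\tau-\epsilon$, $r=\tau/\theta\ge1$, $B=B(\theta)$ and $\eta=(\log B)/B$. Primes on $B$ denote derivatives in $\theta$. By taking $A_0$ large, we make $B$ and $A\theta^{-\beta}/\log B$ as large as we wish, uniformly in $\theta\le M$. In particular,
\begin{equation}\label{facts}
\theta^2B^{a-2}\ge\frac{\nu^2}4,\quad\beta B\le\theta|B'|\le\nu B,\quad B^*\le(1+K\eta)B,\quad\|S\|^2\le\frac{e^B}B .
\end{equation}

\emph{Step 1: the energy.} Assume that $H\le e^B$ for all $\tau\in(\epsilon,\tau_0]$. By Lemma \ref{tail},
$$\Pi\le(1+K\eta)\tau^2B^ae^B+\frac PB,\qquad\text{hence}\qquad\|U_s\|^2+P\le2E+K\tau^2B^ae^B .$$
Since $2(S,U_s)\le B^{-1}\|U_s\|^2+e^B$, \eqref{conc} gives
$$E'\le\frac4BE+2(1+K\eta)\tau^2B^ae^B .$$
Let $\bar E=2(1+K'\eta)\tau B^a|B'|^{-1}e^B$. We have $\frac d{ds}\log\bar E\ge\tau|B'|-Kr$ with $K$ independent of $K'$, and $\tau|B'|\ge\beta rB$. So $\bar E$ satisfies the reverse differential inequality, if we choose $K'$ and then $A_0$ large. Moreover $\bar E\ge e^B$ by \eqref{facts}, so $\bar E\ge E$ at $\tau_0$. Therefore
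\begin{equation}\label{Ebar}
E\le2(1+K\eta)\frac{\tau B^a}{|B'|}e^B\qquad\text{for }\tau\in(\epsilon,\tau_0].
\end{equation}
Taking $\epsilon=0$, we see that it only remains to prove the bound on $H$.

\emph{Step 2: the contact point.} Suppose that this bound fails. The function $\tau-B^{-1}(\log H)$, where $B^{-1}$ is now the inverse function, is set equal to $-\infty$ where $H\le1$. It is positive somewhere, nonpositive at $\tau_0$, and smaller than $\tau$. So it has a positive maximum $\epsilon$ at some $\tau_1\in(\epsilon,\tau_0)$. In other words, $\log H\le B(\tau-\epsilon)$ on $(\epsilon,\tau_0]$, with equality at $\tau_1$. At that point,
$$(\log H)''\le\tau^2B''-\tau|B'| .$$
By Lemma \ref{A1} and Jensen's inequality on a set of measure $K\tau^{-N}$ containing the support of $u$, we also have there
$$\tau^{N+1}\int_\HH G(u)\ge(1-K\eta)\,a\tau^2B^{a-1}H .$$
Together with \eqref{conc}, \eqref{facts} and \eqref{Ebar}, this gives
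$$\big(2a\tau^2B^{a-1}-\tau^2B''\big)-\Big(\frac{4\tau B^a}{|B'|}-\tau|B'|\Big)\le K\eta\,\tau^2B^{a-1}.$$
Write $B=b(1+\alpha)$ with $b=2\kappa\theta^{-\nu}$, and note that $4\theta^2b^{a-2}=\nu^2$. After division by $b$, the last inequality reads
$$r^2I_\beta(\alpha)-rJ_\beta(\alpha)\le K\eta\,r^2(1+\alpha)^{a-1}.$$
Since $r\ge1$ and $J_\beta\ge0$, \eqref{IJ} yields $c_*\alpha\le K\eta(1+\alpha)$, that is, $c_*A\theta^{-\beta}\le K\log B$. This is false if $A_0$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rough}]
Since $a>2$,
$$I_\nu(\alpha)-J_\nu(\alpha)=\nu^2\big[(1+\alpha)^{a-1}-(1+\alpha)\big]\ge c\,\alpha(1+\alpha)^{a-2}.$$
For $\nu/2\le\beta\le\nu$,
$$|\partial_\beta(I_\beta-J_\beta)|=\alpha\Big|\frac{\nu^2(1+\alpha)^a}{(\nu+\beta\alpha)^2}-2\beta\Big|\le C\alpha(1+\alpha)^{a-2}.$$
So, for some $\beta_1\in(\nu/2,\nu)$, the inequality in \eqref{IJ} holds for all $\alpha\ge0$. We apply Lemma \ref{comp} with $\beta_1$, a large $A_1$ and $\tau_0=M$, where $H=E=0$.

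Next let $\beta_2=\nu/20$. The derivative of $I_{\beta_2}-J_{\beta_2}$ at $0$ is $\nu\mu+\beta_2-\beta_2^2>0$, so the inequality in \eqref{IJ} holds for small $\alpha$. Put $A_2=2A_1\tau_0^{\beta_2-\beta_1}$. As $\tau_0\to0$, we have $A_2\to\infty$ and $A_2\tau_0^{\nu-\beta_2}\to0$. At $\tau_0$, the new barrier exceeds the first one by $A_1\tau_0^{-\beta_1}$. Hence all the assumptions of Lemma \ref{comp} hold for $(\beta_2,A_2)$ and some $\tau_0=\tau_0(N,a,M)$. We obtain $H+P+\|U_s\|^2\le K\psi^2\exp(Kq^{1/20})$, which implies the result.
\end{proof}

\subsection{A rough lower bound}

\begin{prop}\label{low}
There is $K_1=K_1(N,a,M)$ such that every singular pair satisfies
$$\|U_s\|^2+P+H\ge\psi(\tau)^2e^{-K_1s}\qquad\text{for all sufficiently large }s .$$
\end{prop}

\begin{proof}
Let $\cN=\|U_s\|^2+P+\Pi+H+\tau^{-2m}$ and $B=\log\cN$. For large $s$ we have $\|S\|^2\le\cN$ and $s\le B\le B^*\le KB$. By Lemmas \ref{tail} and \ref{A1},
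$$\tau^4\|\ell^aU\|^2\le\tau^2(B^*)^a(1+C/B)\,\Pi+\cN .$$
We add \eqref{id1} and \eqref{id2}, and use $G\le CF$ and $2\sqrt\Pi\,\|U_s\|\le\cN$. This gives
$$\frac{dB}{ds}\le2\tau(B^*)^{a/2}\Big(1+\frac CB\Big)+C,\qquad\frac{dB^*}{ds}\le2\tau(B^*)^{a/2}\Big(1+\frac K{B^*}\Big)+K .$$
Define $\sigma(s)>0$ by $B^*=2\kappa(\sigma\tau)^{-\nu}$. Then $2\tau(B^*)^{a/2}=\nu B^*/\sigma$, so
\begin{equation}\label{sig}
\frac{dB^*}{ds}\le\frac{KB^*}\sigma+K,\qquad\sigma'\ge\sigma-1-\frac{K(1+\sigma)}{B^*}.
\end{equation}

Suppose that $B^*\le2\kappa\tau^{-\nu}-s$ at some very large time $s_1$. Then $\sigma(s_1)-1\ge cs_1e^{-\nu s_1}$. The quotient $K(1+\sigma)/B^*$ is at most $Ke^{-\nu s}$ if $\sigma\le2$, and at most $K\sigma/s$ if $\sigma\ge2$. In both cases it is less than $(\sigma-1)/2$ as long as $s\ge s_1$ and $\sigma\ge\sigma(s_1)$. So $\sigma-1$ grows exponentially, and \eqref{sig} gives $B^*=O(s)$.

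Thus $\|u(s)\|$ grows at most like a power of $1/\tau$. For every $k$, it follows that $\int\ell^k=O(s^k\tau^{-N})$, the integral being taken over $\{\tau X_{N+1}\le M\}$. Since $dx\,dt=\tau^Nd\tau\,dX$, the function $\ell$ belongs to every $L^k$ on the truncated cone. This contradicts Lemma \ref{A4}.

Hence $B^*\ge2\kappa\tau^{-\nu}-s$ for large $s$, which gives $\cN\ge\psi^2e^{-Ks}$. Finally, $\Pi\le e^{Ks}(H+P)$ by Lemma \ref{tail} and Proposition \ref{rough}.
\end{proof}

\section{Proof of Theorem \ref{T1} and Theorem \ref{T2}}\label{S3}

Let $(u,z)$ be admissible, let $|d|<1$, and define $w=w_{z,d}$ by \eqref{w} with $u$ in place of $\chi u$. We take $s\ge s_0$, where $s_0=s_0(N,a,M)$ will be enlarged finitely many times. No constant depends on $d$.

\subsection{A Lyapunov functional}

Let $\cY=y\cdot\nabla$. In the variables \eqref{w}, $\partial_s$ becomes $\partial_s+\frac\nu2\cY$ and $\Delta_\HH$ becomes $q\Delta+\cY^2+(N-1)\cY$. Since $\tau^2(2q/\nu)^a=q^2$, we find
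\begin{multline}\label{eqw}
\frac1q\Big(\partial_s+\frac\nu2\cY\Big)^2w+\Big(2-\frac{N-1}q\Big)\Big(\partial_s+\frac\nu2\cY\Big)w\\
=\Delta w+\frac1q\big(\cY^2+(N-1)\cY\big)w+V(s,w)w+\frac{\tau^2h}{q\psi},
\end{multline}
where
\begin{equation}\label{V}
V(s,w)=q\big[(1+\vartheta)^a-1\big]+N-\mu,\qquad\vartheta=\frac\nu{2q}\big(1+\log(w^2+2\psi^{-2})\big).
\end{equation}
Note that $\vartheta\ge-1$ and $\tau^2\ell^a=q^2(1+\vartheta)^a$.

Let $\rho(y)=e^{-\nu|y|^2/2}$, and let $\|\cdot\|_\rho$ and $(\cdot,\cdot)_\rho$ refer to $L^2_\rho=L^2(\rho\,dy)$. In this space $\cL$ is symmetric, and the adjoint of $\cY$ is $\cY^*=-\cY-N+\nu|y|^2$. Fix a smooth radial function $0\le\zeta\le1$, equal to $1$ for $|y|\le1$ and to $0$ for $|y|\ge2$. We set
$$W(y,s)=\zeta(q^{-1/10}y)\,w(y,s).$$
With $c_0=1-\nu^2/4$, we claim that
\begin{gather}
\frac1qW_{ss}+2W_s+\frac\nu q\cY W_s+\frac{c_0}q\cY^*\cY W=\cL W+g(W)+k,\label{eqW}\\
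\|k\|_\rho\le\frac Cq\|W_s\|_\rho+\frac K{\sqrt q}\big(1+\|W\|_\rho+\|\nabla W\|_\rho\big).\label{k}
\end{gather}
Indeed, $k$ consists of four kinds of terms.
\begin{itemize}
\item The remaining linear terms of \eqref{eqw} are bounded by $\frac Cq(|W_s|+(1+|y|^3)|\nabla W|)$, and $|y|\le2q^{1/10}$.
\item The term containing $h$ is controlled by \eqref{adm}.
\item The difference $V(s,w)w-g(w)$ is controlled by Lemma \ref{A2} and Proposition \ref{rough}.
\item The terms due to the cut-off, including $\zeta g(w)-g(\zeta w)$, are supported where $\rho\le\exp(-\nu q^{1/5}/2)$. Their unweighted $L^2$ norm is at most $K\exp(Cq^{1/10})$, by Proposition \ref{rough}.
\end{itemize}
The energy of \eqref{eqW} is
$$\cE=\frac1q\|W_s\|_\rho^2+\|\nabla W\|_\rho^2+\frac{c_0}q\|\cY W\|_\rho^2-\int(\mu\log W^2+N-\mu)W^2\rho\,dy .$$

\begin{prop}\label{lyap}
There is $K_2$ such that $L_d(s)=\cE(s)+K_2q^{-1/4}$ satisfies, for $s\ge s_0$,
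$$L_d'\le-3\|W_s\|_\rho^2,\qquad\tfrac12\|W\|_\rho^2\le L_d\le K .$$
\end{prop}

\begin{proof}
Put $\cH=\|W\|_\rho^2$, $\cI=\cH+\frac1q(W,W_s)_\rho$ and $\cA=\cE_++\cH+1$.

\emph{Step 1: differential inequalities.} We split the last integral in $\cE$ at the level $W^2=\exp(q^{1/5})$. By Proposition \ref{rough} and Sobolev's inequality, the upper part is bounded by $K$. Also $\|\cY W\|_\rho^2\le4q^{1/5}\|\nabla W\|_\rho^2$. Hence
\begin{equation}\label{coer}
\frac1q\|W_s\|_\rho^2+\|\nabla W\|_\rho^2\le Kq^{1/5}\cA,\qquad\|\cY^*W\|_\rho^2\le Kq^{2/5}\cA .
\end{equation}
Multiplying \eqref{eqW} by $W_s\rho$ and by $W\rho$, we get
\begin{align*}
\cE'&=-4\|W_s\|_\rho^2-\frac\nu q\int(1-N+\nu|y|^2)W_s^2\rho\,dy-\frac{\nu c_0}q\|\cY W\|_\rho^2+2(k,W_s)_\rho,\\
\cI'&=\mu\cH-\cE+\frac2q\|W_s\|_\rho^2-\frac\nu q(W_s,W+\cY^*W)_\rho+(k,W)_\rho .
\end{align*}
We use \eqref{k}, \eqref{coer} and Young's inequality. With $\eps(s)=Kq^{-1/4}$ for a suitable $K$,
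\begin{gather}
\cE'\le-(4-\eps)\|W_s\|_\rho^2+\eps\cA,\qquad|\cI-\cH|\le\eps\cA,\label{dE}\\
-\eps\cA\le\cI'+\cE-\mu\cH\le\frac3q\|W_s\|_\rho^2+\eps\cA .\label{dI}
\end{gather}

\emph{Step 2: a lower bound for $\cE$.} Fix $s_1\ge s_0$. For $s\ge s_1$, put
$$\Lambda=\frac\mu2e^{\nu(s-s_1)/5},\qquad\cZ=(\mu+\Lambda)\cI-2\Lambda\cH-\cE=(\mu-\Lambda)\cH-\cE+O(\eps\Lambda\cA).$$
The product $\eps\Lambda$ is at most $C\eps(s_1)$, which is small. Since $\cH'=2(W,W_s)_\rho$,
$$(4-\eps)\|W_s\|_\rho^2\ge2\Lambda\cH'-(1+\eps)\Lambda^2\cH .$$
Therefore \eqref{dE} and \eqref{dI} give
\begin{align*}
\cZ'&\ge(\mu+\Lambda)(\mu\cH-\cE)-(\Lambda^2+\Lambda')\cH-C\eps\Lambda^2\cA\\
&\ge(\mu+\Lambda)\cZ+(\mu\Lambda-\Lambda')\cH-C\eps\Lambda^2\cA .
\end{align*}
We have $\mu\Lambda-\Lambda'\ge\Lambda$. Wherever $\cZ\ge0$ we have $\cA\le C(\cH+1)$, and thus $\cZ'\ge\Lambda(\cZ-C\eps(s_1))$. If $\cZ(s_1)>C\eps(s_1)$, then $\log\cZ$ grows at least like a positive multiple of $q^{1/5}$. This contradicts Proposition \ref{rough}. So $\cZ(s_1)\le C\eps(s_1)$. As $s_1$ is arbitrary,
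\begin{equation}\label{pos}
\frac\mu2\cH\le\cE+C\eps\cA\qquad\text{for all }s\ge s_0 .
\end{equation}

\emph{Step 3: conclusion.} By \eqref{pos}, $\cA\le C(\cE+1)$. Since $\eps$ is integrable and $\cE(s_0)\le K$, \eqref{dE} and Gronwall's lemma give $\cA\le K$. The proposition now follows from \eqref{dE} and \eqref{pos}.
\end{proof}

\subsection{The blow-up rate}

\begin{prop}\label{up}
For every admissible pair, all $|d|<1$ and all $s\ge s_0$,
$$\|W(s)\|_{H^1_{loc,u}}+q^{-1/2}\|W_s(s)\|_\rho\le K,\qquad\int_{s_0}^\infty\|W_s\|_\rho^2\,ds\le K .$$
\end{prop}

\begin{proof}
For $j=0,1$, let $m_j(s)=\sup_d\|w_{z,d}(s)\|_{H^j(|y|<1)}$. These numbers are finite by Proposition \ref{rough}, and $m_0\le K$ by Proposition \ref{lyap}. On $\{|y|\le3q^{1/10}\}$, the map $y\mapsto X$ multiplies lengths by $q^{-1/2}(1+o(1))$. Changing $d$, we deduce that the $H^j$ norm of $w$ on any unit ball of this region is at most $Cm_j$. The Gagliardo--Nirenberg inequality on these balls gives
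$$\int(\mu\log W^2+N-\mu)W^2\rho\,dy\le C\int|W|^{2+2/N}\rho\,dy\le Cm_0^{1+2/N}m_1 .$$
So $q^{-1}\|W_s\|_\rho^2+\|\nabla W\|_\rho^2\le K(1+m_1)$. Taking the supremum in $d$, we get $m_1^2\le K(1+m_1)$. This proves the first estimate. The second is contained in Proposition \ref{lyap}.
\end{proof}

\begin{prop}\label{down}
There exist $s_0$, $R_0$, $\eps_0$ and $\delta<1$, depending only on $N$, $a$ and $M$, such that for every singular pair some $d$ satisfies \eqref{dir}.
\end{prop}

\begin{proof}
\emph{Step 1: the functionals $L_d$ are not all small.} We claim that there is $\eps_1=\eps_1(N,a,M)>0$ such that
$$\Sigma_s=\{d\;|\;L_d(s)\ge\eps_1\}$$
is nonempty for every $s\ge s_0$. Otherwise, Proposition \ref{lyap} gives $m_0^2\le C\eps_1$ for all large $s$.

Let $\Lambda>0$ be a constant and $\Omega=q-\Lambda$. For large $s$,
$$0\le\tau^2\ell^a\le\Omega^2+C_\Lambda\,q\,|v|^{2/N}.$$
Indeed, if $|v|$ is smaller than a constant depending on $\Lambda$, then $\vartheta\le-\Lambda/q$ in \eqref{V}. If not, we use $q^2(1+\vartheta)^a\le q^2+Cq(1+\log_+|v|)^a$. Summing the Gagliardo--Nirenberg inequality over balls of radius $q^{-1/2}$ which cover $\HH$ with bounded overlap, we get
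$$\big\||v|^{2/N}U\big\|^2\le Cm_0^{4/N}(H+P/q).$$
Let $\cN=\|U_s\|^2+P+\Omega^2H$. If $\eps_1$ is small in terms of $\Lambda$, then \eqref{id1} gives
\begin{align*}
\cN'&\le4\Omega^2\sqrt H\,\|U_s\|+\big(q\sqrt H+\sqrt{qP}\big)\|U_s\|+C\cN+\|S\|^2\\
&\le2\Omega(\cN-P)+\Omega P+C\cN+\|S\|^2\le(2q-2\Lambda+C)\cN+\|S\|^2,
\end{align*}
with $C$ independent of $\Lambda$. By \eqref{q} and \eqref{adm}, $\cN=O(\psi^2e^{-(2\Lambda-C)s})$. This contradicts Proposition \ref{low} if $2\Lambda>C+K_1$, and the claim follows.

\emph{Step 2: choice of $d$.} Enlarge $s_0$ so that $K_2q^{-1/4}\le\eps_1/2$. By the support condition in \eqref{adm}, there is $\delta<1$ such that $\cE(s_0)=0$ for $|d|>\delta$. The sets $\Sigma_s$ are therefore contained in $\{|d|\le\delta\}$. They are closed, nonempty and decreasing in $s$. Choose $d$ in their intersection. Then $\cE\ge\eps_1/2$ for all $s\ge s_0$.

\emph{Step 3: from $\cE$ to the $L^2$ norm.} Let $0<\sigma<1$. On $[s,s+\sigma]$ we have $\cH\le2\cH(s)+K\sigma$, by Proposition \ref{up}. Integrating the upper bound in \eqref{dI} over this interval, we obtain
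$$\tfrac12\eps_1\sigma\le C\cH(s)+K\sigma^2+Kq^{-1/4}.$$
Choosing $\sigma$ small and enlarging $s_0$, we get $\cH(s)\ge1/K$. Since $W$ is bounded in $L^2_{loc,u}$, the region $|y|\ge R_0$ contributes at most half of this amount when $R_0$ is large. This gives \eqref{dir}.
\end{proof}

\subsection{The blow-up graph}

We need to compare the similarity variables attached to two nearby vertices. We use Lorentz coordinates in which $z=0$ and $d=0$. Such a change of coordinates only rotates the variable $y$.

\begin{lem}\label{vertex}
Let $\bar\tau=e^{-\bar s}$ and $\bar q=q(\bar s)$. For $(b,c,\xi)$ in a bounded subset of $\R^N\times\R\times\R^N$, put
$$z'=\Big(\frac{\bar\tau b}{\sqrt{\bar q}},\frac{\bar\tau c}{\bar q}\Big),\qquad d'=\frac\xi{\sqrt{\bar q}},\qquad(b_\sigma,c_\sigma,\xi_\sigma)=\big(e^{(1+\nu/2)\sigma}b,\ e^{\mu\sigma}c,\ e^{\nu\sigma/2}\xi\big).$$
Then, as $\bar s\to\infty$,
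$$w_{z',d'}(y,\bar s+\sigma)=\Big(\frac{e^{c_\sigma}\Phi(y+\xi_\sigma)}{\Phi(y+\xi_\sigma-b_\sigma)}+o(1)\Big)\,w_{z,d}\big(y+\xi_\sigma-b_\sigma+o(1),\ \bar s+\sigma+o(1)\big),$$
where the terms $o(1)$ tend to $0$ in $C^1_{loc}$ as functions of $(y,\sigma)$, and do not depend on $u$.
\end{lem}

\begin{proof}
Let $\tau$ and $q$ be evaluated at $\bar s+\sigma$, and let $p$ be the point at which the left-hand side evaluates $u$. Expanding in powers of $q^{-1/2}$,
$$z-p=\tau\Big(\frac{y+\xi_\sigma-b_\sigma+o(1)}{\sqrt q},\ 1+\frac{\frac12|y+\xi_\sigma|^2-c_\sigma+o(1)}q\Big).$$
The Lorentzian length of this vector is $\tau(1+\lambda/q)$, with
$$\lambda=\tfrac12|y+\xi_\sigma|^2-\tfrac12|y+\xi_\sigma-b_\sigma|^2-c_\sigma+o(1).$$
It remains to note that $\psi(\tau(1+\lambda/q))/\psi(\tau)=e^{-\lambda}+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Part i) of Theorem \ref{T1} follows from Proposition \ref{up} and Lemma \ref{A3}. Call $z\in\Gamma$ \emph{minimal} if its closed backward light cone contains no other point of $\Gamma$. If $z=(x_0,T(x_0))$ is minimal and $T(x_0)\le T_1$, then $(\chi u,z)$ is singular. So there is a blow-up direction at $x_0$, by Proposition \ref{down}.

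We next show that any blow-up direction $d$ satisfies \eqref{semi}. Take $z'$ as in Lemma \ref{vertex}, with $|b|\le1$, $\xi=0$ and a constant $c=c_1>0$. Suppose that $z'\in\overline D$. For $\bar s$ large in terms of $c_1$, Lemma \ref{vertex}, \eqref{dir} and Proposition \ref{up} give
$$\frac{e^{2c_1}\eps_0^2}K\le\int_0^1\int_{|y|<R_0+C}w_{z',d}(y,\bar s+\sigma)^2\,dy\,d\sigma\le K,$$
with $K$ independent of $c_1$. We fix $c_1$ so large that this is false. Then $z'\notin\overline D$ for $c=c_1$, and hence for all $c\ge c_1$, because $T$ is $1$-Lipschitz.

Now let $z'\in\Gamma$ be close to $z$, and choose $\bar s$ such that $\bar\tau/\sqrt{\bar q}=K|z'-z|$. Since $|d|\le\delta$, we have $|b|\le1$ for a suitable $K$. As $\gamma=\mu/(1+\nu/2)$, we conclude that
$$\langle n_d,z'-z\rangle\le c_1\bar\tau/\bar q\le K|z'-z|^\gamma .$$
This is \eqref{semi} for $|x-x_0|\le1/K$. For the other $x$, it follows from the Lipschitz bound.

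Finally, every $z\in\Gamma\cap\{t\le T_1\}$ is minimal. Indeed, let $z_1$ be an earliest point of $\Gamma$ in the closed backward cone of $z$. Then $z_1$ is minimal, so \eqref{semi} holds at $z_1$. If $z_1\ne z$, then $T$ has slope $1$ along the segment from $z_1$ to $z$, which contradicts \eqref{semi}.

Thus \eqref{dir} and \eqref{semi} hold at every point with $T(x_0)\le T_1$. The upper Dini derivatives of $T$ in unit directions are then at most $\delta$, so $T$ is locally $\delta$-Lipschitz on $\{T<T_1\}$. As $T_1$ is arbitrary, there is no characteristic point.
\end{proof}

\section{Proof of Theorem \ref{T3} and Theorem \ref{T4}}\label{S4}

\subsection{A Liouville theorem}

Let $W_k$ be associated with points of $\Gamma\cap\{t\le T_1\}$ and with blow-up directions at these points, and let $s_k\to\infty$. By Proposition \ref{up}, a subsequence of $W_k(s_k+\cdot)$ converges in $C_{loc}(\R;L^2_\rho)$. By \eqref{eqW} and \eqref{k}, the limit $\bar w$ solves \eqref{heat} on $\R^N\times\R$ in the sense of distributions. Moreover,
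\begin{equation}\label{lim}
\|\bar w(s)\|_{H^1_{loc,u}}\le K,\qquad\|\bar w(s)\|_{L^2(|y|<R_0)}\ge\eps_0,\qquad\partial_s\bar w\in L^2(\R;L^2_\rho).
\end{equation}
As in \cite{MZ08}, the openness of $\mathcal R$ will come from a rigidity property of such limits.

\begin{lem}\label{liou}
There is $\eta_0>0$ such that, if $\bar w$ satisfies \eqref{heat} and \eqref{lim}, and $\|\bar w(s)-\Phi\|_\rho\le\eta_0$ for all $s\le0$, then $\bar w\equiv\Phi$.
\end{lem}

\begin{proof}
We have
$$(\cL+g'(\Phi))(\Phi\varphi)=\Phi\,\big(\Delta\varphi-(2+\nu)y\cdot\nabla\varphi+2\mu\varphi\big).$$
So the spectrum of $\cL+g'(\Phi)$ in $L^2_\rho$ consists of the numbers $2\mu-j(2+\nu)$, $j\ge0$, that is, $2\mu,\nu,-2,\dots$ Let $Z_+$ denote the orthogonal projection of $Z$ on the span of $\Phi,y_1\Phi,\dots,y_N\Phi$, and let $Z_-=Z-Z_+$. The positive eigenvalues come from the exact solutions of \eqref{heat}
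$$\Phi_{\xi,c}(y,s)=\exp(ce^{\mu s})\,\Phi(y+e^{\nu s/2}\xi).$$
By the inverse function theorem, there is $(\xi,c)=O(\eta_0)$ such that $Z=\bar w-\Phi_{\xi,c}$ satisfies $Z_+(0)=0$. Then
$$2Z_s=\cL Z+pZ,\qquad p=\int_0^1g'(\Phi_{\xi,c}+\theta Z)\,d\theta=2\mu\log\max(|\bar w|,\Phi_{\xi,c})+O(1).$$
For $s\le0$, this gives $-C(1+|y|^2)\le p\le C+C\log_+|\bar w|$.

We recall that $H^1_\rho$ is compactly embedded in $L^2_\rho$, and that $\||y|\varphi\|_\rho\le C\|\varphi\|_{H^1_\rho}$. H\"older's and Sobolev's inequalities on unit balls, applied to $\varphi\sqrt\rho$, give
\begin{equation}\label{form}
\big\|\varphi\log_+|\bar w|\,\big\|_\rho\le K\|\varphi\|_{H^1_\rho}.
\end{equation}
So the quadratic form $Q_s(\varphi)=\int(p\varphi^2-|\nabla\varphi|^2)\rho\,dy$ is bounded on $H^1_\rho$. We claim that, for small $\eta_0$ and all $s\le0$,
\begin{equation}\label{Q}
Q_s(\varphi_+)\ge\frac\nu2\|\varphi_+\|_\rho^2,\qquad Q_s(\varphi_-)\le-\|\varphi_-\|_\rho^2 .
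\end{equation}
Along any sequence with $\eta_0\to0$, we may assume that $\bar w\to\Phi$ and $p\to g'(\Phi)$ almost everywhere. The bounds on $p$ then give the first inequality, which concerns a finite-dimensional space. Suppose that the second fails for functions $\varphi_k=(\varphi_k)_-$ with $\|\varphi_k\|_\rho=1$. By \eqref{form}, they are bounded in $H^1_\rho$. So a subsequence converges weakly in $H^1_\rho$, strongly in $L^2_\rho$ and almost everywhere to some $\varphi=\varphi_-$ of norm $1$. By \eqref{form} again, and since $\Phi\le1$, the integrals $\int\varphi_k^2\log_+|\bar w|\,\rho$ tend to $0$. Fatou's lemma now gives $\int(g'(\Phi)\varphi^2-|\nabla\varphi|^2)\rho\ge-1$, whereas this quantity is at most $-2$. This proves \eqref{Q}.

Let $Y=\|Z_-\|_\rho^2-\|Z_+\|_\rho^2$. The cross terms cancel by symmetry, so for $s\le0$,
$$Y'=Q_s(Z_-)-Q_s(Z_+)\le-\min(1,\nu/2)\,\|Z\|_\rho^2 .$$
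We have $Y(0)\ge0$ and $|Y|\le\|Z\|_\rho^2$, and $Y$ is bounded on $(-\infty,0]$. Hence $Z=0$ for $s\le0$. On bounded intervals of positive times, \eqref{form} gives $(\|Z\|_\rho^2)'=Q_s(Z)\le K'\|Z\|_\rho^2$ for some $K'$. So $\bar w=\Phi_{\xi,c}$ for all $s$. Letting $s\to+\infty$ in \eqref{lim}, we find $c=0$, and then $\xi=0$.
\end{proof}

\begin{lem}\label{trap}
Let $0<\eta\le\eta_0$. There is $S_0$ with the following property. Let $W$ be associated with a blow-up direction, and assume that $\|W(s)-\Phi\|_\rho<\eta$ on $[s_1,s_1+S_0]$ for some $s_1\ge S_0$. Then this inequality holds for all $s\ge s_1$, and $W(s)\to\Phi$ in $L^2_\rho$.
\end{lem}

\begin{proof}
Suppose that the first conclusion fails along a sequence $S_0\to\infty$. We translate to $0$ the first time after $s_1$ at which $\|W-\Phi\|_\rho=\eta$. The limit satisfies the assumptions of Lemma \ref{liou} and $\|\bar w(0)-\Phi\|_\rho=\eta$, which is impossible. For the second conclusion, apply Lemma \ref{liou} to the limits of $W(s_k+\cdot)$, where $s_k\to\infty$ is arbitrary.
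\end{proof}

\subsection{Proof of Theorem \ref{T3}}

It suffices to work in the open set $\{T<T_1\}$. Where $T$ is differentiable, we write $W^x$ for the function $W$ associated with $z=(x,T(x))$ and $d=\nabla T(x)$.

\emph{Step 1: a two-sided version of \eqref{semi}.} Let $T_r(x)$ be the mean of $T$ on the ball of center $x$ and radius $r$. By \eqref{semi}, $r^{-\gamma}(T-T_r)\ge-K$. The integral of $r^{-\gamma}(T-T_r)$ against a test function is $O(r^{2-\gamma})$, and $\gamma<2$. By Fatou's lemma, for almost every $x_0$ there is a sequence $r_k\to0$ along which $r_k^{-\gamma}(T-T_{r_k})(x_0)$ is bounded. We may also assume that $d_0=\nabla T(x_0)$ exists. The functions
$$\Theta_k(e)=r_k^{-\gamma}\big(T(x_0+r_ke)-T(x_0)-r_kd_0\cdot e\big)$$
are bounded above on the unit ball and have bounded means. So they are bounded in $L^1$ there.

Let $|e|<1/2$, and suppose that $\Theta_k$ is differentiable at $e$. By \eqref{semi},
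$$\Theta_k(e')\le\Theta_k(e)+\nabla\Theta_k(e)\cdot(e'-e)+K\qquad\text{for }|e'-e|<1/2 .$$
We average this inequality over that ball, and then over the half of it where the linear term is negative. This gives
\begin{equation}\label{two}
|\Theta_k(e)|+|\nabla\Theta_k(e)|\le K(x_0).
\end{equation}

\emph{Step 2: the profile along a sequence.} For almost every $x$, $\int_s^\infty\|\partial_sW^x\|_\rho^2\to0$ as $s\to\infty$. By Egorov's theorem, almost every $x_0$ belongs to, and is a density point of, a set $\mathcal F$ on which this convergence is uniform. Fix such a point $x_0$ which also satisfies Step 1. Define $s_k$ by $\tau/\sqrt q=r_k$ at $s=s_k$. Along a subsequence, $W^{x_0}(s_k+\cdot)$ converges to a nonzero stationary solution of \eqref{heat}, which we write as $\bar w=\omega\Phi$.

Let $|e|<1/2$. Choose $x_k\in\mathcal F$ with $(x_k-x_0)/r_k\to e$. At $s=s_k$, $\tau/q$ and $q^{-1/2}$ are constant multiples of $r_k^\gamma$ and $r_k^{\gamma-1}$. So \eqref{two} says that the vertex $(x_k,T(x_k))$ and the direction $\nabla T(x_k)$ have bounded parameters $(b,c,\xi)$ in Lemma \ref{vertex}. We may assume that these parameters converge. The limit $b$ is the image of $e$ under an invertible linear map which depends only on $d_0$.

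Since $x_k\in\mathcal F$, a subsequence of $W^{x_k}(s_k+\cdot)$ also has a stationary limit. By Lemma \ref{vertex}, the function $e^{c_\sigma}\Phi(y+\xi_\sigma)\,\omega(y+\xi_\sigma-b_\sigma)$ is therefore independent of $\sigma$. Letting $\sigma\to-\infty$ identifies it:
$$\bar w(y)=e^{c_\sigma}\Phi(y+\xi_\sigma)\,\omega(y+\xi_\sigma-b_\sigma)\qquad\text{for all }\sigma\in\R .$$
We expand this identity in the sense of distributions as $\sigma\to-\infty$, using $\nu/2<1+\nu/2<\mu$. The order $e^{\nu\sigma/2}$ gives $\xi\cdot\nabla\bar w=0$. The identity then reduces to $\omega=e^{c_\sigma}\omega(\cdot-b_\sigma)$, and the order $e^{(1+\nu/2)\sigma}$ gives $b\cdot\nabla\omega=0$. As $e$ is arbitrary, $\omega$ is a nonzero constant. By \eqref{heat}, $\omega=\pm1$. Changing $u$ into $-u$ if necessary, we assume that $\omega=1$.

\emph{Step 3: a neighborhood of $x_0$.} Fix a small $\eta\le\eta_0$. By Step 2, $W^{x_0}$ satisfies the assumption of Lemma \ref{trap} for some $s_1$. Since $T$ is differentiable at $x_0$, \eqref{semi} shows that all the blow-up directions at $x$ tend to $d_0$ as $x\to x_0$. By the trace theorem, $W$ depends continuously on $(z,d)$ in $C([s_1,s_1+S_0];L^2_\rho)$. So Lemma \ref{trap} applies to every blow-up direction at every $x$ in a neighborhood $\mathcal O$ of $x_0$. For all of them, $\|W(s)-\Phi\|_\rho<\eta$ for $s\ge s_1$, and $W(s)\to\Phi$.

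If $\mathcal O$ is small, the blow-up direction at $x\in\mathcal O$ is unique. Indeed, suppose that $d\ne d'$ are two such directions. Both are close to $d_0$, so the hyperbolic distance between $n_d$ and $n_{d'}$ equals $q^{-1/2}$ at some large time $s\ge s_1$. At that time, $\Phi$ and a unit translate of $\Phi$ would be at distance $O(\eta)$ in $L^2(|y|<1)$. This is false for small $\eta$.

Condition \eqref{dir} is closed in $(z,d)$, so the unique direction $d(x)$ is continuous on $\mathcal O$. Using \eqref{semi} at two nearby points, we see that $T\in C^1(\mathcal O)$ and $\nabla T=d$. We take for $\mathcal R$ the union of all these neighborhoods. \qed

\subsection{Proof of Theorem \ref{T4}}

In this proof, constants may depend on $d_1,\dots,d_k$, and the initial time is $-\epsilon$. Write $n_j=n_{d_j}$. Choose $\zeta_j\in C_c^\infty(\HH;[0,1])$ with disjoint supports and $\zeta_j=1$ near $n_j$. Choose a smooth function $0\le\zeta_0(\tau)\le1$, equal to $1$ for $\tau\le1/2$ and to $0$ for $\tau\ge1$. We define a smooth function on $\{t<0\}$ by
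$$\bar u(-\tau X)=\zeta_0(\tau)\sum_{j=1}^k\zeta_j(X)\,\Psi(\tau\langle n_j,X\rangle),$$
and by $\bar u=0$ outside the backward cone of the origin. It is an exact solution where $\tau<1/2$ and $X$ is near some $n_j$. Away from $n_j$, $\langle n_j,X\rangle-1$ is bounded below by a positive constant. So the error $\bar h=\partial_t^2\bar u-\Delta\bar u-f(\bar u)$ satisfies $|\bar h|\le C\psi((1+2c)\tau)$ for some $c>0$.

Let $u$ be the solution with data $(\bar u,\partial_t\bar u)$ at $t=-\epsilon$. We extend it by $\bar u$ for $t<-\epsilon$, so that $h=\mathbf 1_{\{t<-\epsilon\}}\bar h$.

\emph{Step 1: uniform admissibility.} Let $r>0$ be small, and let $\mathcal S$ be the set of $z\in\overline D$ which lie in the closed backward cone of $(0,4r\epsilon)$. If $-\tau X$ belongs to the support of $h$, then $\tau\ge\epsilon/C$ and $X$ is bounded. So its proper time to $(0,4r\epsilon)$ is at most $(1+Cr)\tau$. If it lies in the cone of some $z\in\mathcal S$, the same bound holds for its proper time $\tau_z$ to $z$, by the reverse triangle inequality. For small $r$, this gives $|h|\le C\psi((1+c)\tau_z)$.

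Hence $(u,z)$ is admissible for all $z\in\mathcal S$, with $M$ independent of $\epsilon$. If $z\in\mathcal S\cap\Gamma$, the pair is singular, by Theorem \ref{T2} and because $h$ is bounded for fixed $\epsilon$. So Propositions \ref{up} and \ref{down} apply, with constants independent of $\epsilon$.

\emph{Step 2: location of the graph.} We use these propositions at proper time $2\epsilon$ from $z$, where $u=\bar u$, and let $\epsilon\to0$.

If $z\in\mathcal S$ and $|z|\le4r\epsilon$, then $\zeta_0=\zeta_j=1$ near the point $z-2\epsilon n_j$, provided $r$ is small. The upper bound in the direction $d_j$ gives $\Psi(2\epsilon+o(\epsilon)-\langle n_j,z\rangle)\le K\psi(2\epsilon)$. Hence
\begin{equation}\label{c1}
\langle n_j,z\rangle\le o(\epsilon)\qquad\text{for all }j .
\end{equation}
If $z\in\mathcal S\cap\Gamma$, let $d$ be given by Proposition \ref{down}. There is $X=n_d+o(1)$ such that $\bar u(z-2\epsilon X)\ge\psi(2\epsilon)/K$. Hence
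\begin{equation}\label{c2}
0\le2\epsilon\big(\langle n_j,X\rangle-1\big)\le\langle n_j,z\rangle+o(\epsilon)\qquad\text{for some }j .
\end{equation}

Let $|x|\le r\epsilon$. The point $(x,2r\epsilon)$ violates \eqref{c1}, so $T(x)<2r\epsilon$ and $z=(x,T(x))\in\mathcal S$. By \eqref{c2}, $T(x)\ge\min_jd_j\cdot x-o(\epsilon)$. In particular $|z|\le4r\epsilon$, and \eqref{c1} gives $T(x)\le\min_jd_j\cdot x+o(\epsilon)$. Combining \eqref{c1} and \eqref{c2}, we also get $d=d_j+o(1)$ for some $j$. The proof of \eqref{semi} shows that $d=\nabla T(x)$ whenever this gradient exists. After a time translation by $\epsilon$, these are the two estimates of the theorem.

\emph{Step 3: stability.} Fix $\epsilon$ and perturb the data. Let $\varphi$ be the free wave whose data at $t=-\epsilon$ is the perturbation, multiplied by a cut-off in time equal to $1$ near $-\epsilon$ and to $0$ for $t\le-1$. We extend the new solution to $t<-\epsilon$ by $\bar u+\varphi$. Since $\bar u$ is bounded there, \eqref{flux} shows that $h$ and $u$ change, in that region, by at most $o(1)\tau^{-m}$ in $L^2(\HH)$ as the perturbation tends to $0$. So Steps 1 and 2 apply to all sufficiently close data.

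\emph{Step 4: corners.} By \eqref{semi}, $\nabla T$ is continuous on the set where it exists. If $T$ is differentiable at every point of a segment in $\{|x|\le r\epsilon\}$ and $\eta$ is small, then $\nabla T$ stays close to a single $d_j$ on it. So $T$ is within $C\eta\epsilon$ of an affine function on this segment. For small $\eta$, this is incompatible with the first estimate of the theorem on all chords parallel to $d_1-d_2$ which pass close enough to the origin. Each of these chords thus contains a point where $T$ is not differentiable. The last assertion follows by projection along $d_1-d_2$. \qed

\appendix
\section{Some elementary lemmas}

\begin{lem}\label{A1}
With $\ell=\log(2+u^2)$, we have $2F(u)\le u^2\ell^a\le2F(u)(1+C/\ell)$. The function $G(u)=uf(u)-2F(u)$ is a convex function of $u^2$, and $G(u)=au^2\ell^{a-1}(1+O(1/\ell))$ as $|u|\to\infty$. Moreover, \eqref{psi} holds.
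\end{lem}

\begin{proof}
We have
$$2F(u)=\int_0^{u^2}\log^a(2+r)\,dr,\qquad G(u)=a\int_0^{u^2}\frac r{2+r}\log^{a-1}(2+r)\,dr .$$
The second integrand is increasing, $0\le G\le au^2\ell^{a-1}$, and $u^2\ell^a\le CF$. The expansion of $G$ follows by an integration by parts. It gives $2F(u)=u^2(\lambda-1)^a(1+O(\lambda^{-2}))$ with $\lambda=2\log u$. Hence, with $\lambda=2\log\Psi(\tau)$,
$$\tau=\frac\nu2(\lambda-1)^{-1/\nu}\big(1+O(\lambda^{-2})\big),\qquad\text{that is,}\qquad\lambda=2\kappa\tau^{-\nu}+1+O(\tau^\nu).\qedhere$$
\end{proof}

\begin{lem}\label{A2}
For large $s$ and all $w\in\R$,
$$|V(s,w)w-g(w)|\le Cq^{-3/5}|w|+Ce^{-cq^{1/5}}\big(1+|w|^{1+2/N}\big).$$
\end{lem}

\begin{proof}
If $|\log w^2|\le q^{1/5}$, then $\vartheta=O(q^{-4/5})$, and we use Taylor's formula in \eqref{V} with $a\nu/2=\mu$. If $\log w^2<-q^{1/5}$, then $|Vw|+|g(w)|\le Cq|w|^{1/2}$. If $\log w^2>q^{1/5}$, then $|Vw|+|g(w)|\le C|w|^{1+1/N}$.
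\end{proof}

\begin{lem}\label{A3}
Let $u$ solve \eqref{eq}, and let $z\in\overline D\cap\{t\le T_1+1\}$. Then $(\chi u,z)$ is admissible and $\|h(s)\|\le M\tau^{-m}$. Here $m=m(N)$, and $M$ depends only on $N$, $a$, $T_1$ and the norm of the data.
\end{lem}

\begin{proof}
Let $\varphi$ vanish for $\tau X_{N+1}\ge M_0$, and assume that $\partial_t^2\varphi-\Delta\varphi$ is square integrable on the cone. On the support of $\varphi$, the hyperboloid $z-\tau\HH$ has slope at most $(1-\tau^2/M_0^2)^{1/2}$, and $dX\le\tau^{-N}dx$. The energy identity and Poincar\'e's inequality therefore give
\begin{equation}\label{flux}
\|\varphi\|_{H^1(\HH)}+\|\partial_t\varphi\|\le C(M_0)\,\tau^{-1-N/2}\,\|\partial_t^2\varphi-\Delta\varphi\|_{L^2(dx\,dt)} .
\end{equation}
By mollification, these traces are continuous in $s$. Now
$$h=2\chi'\partial_tu+\chi''u+\chi f(u)-f(\chi u)$$
is supported in $\{t_0/2\le t\le t_0\}$. We apply \eqref{flux} to $\tilde\chi(t)u$, where $\tilde\chi\in C_c^\infty(0,2t_0)$ equals $1$ on $[t_0/2,t_0]$. Since $|f(u)|\le C(|u|+|u|^{1+2/N})$, Sobolev's inequality gives the continuity of $h$ and the polynomial bound. The latter implies the bound in \eqref{adm}.
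\end{proof}

\begin{lem}\label{A4}
Let $u$ be a solution with initial time $t_1$, and let $z=(x_0,T(x_0))$. Assume that the closed backward cone of $z$ meets $\Gamma$ only at $z$. Then $\log(2+u^2)$ does not belong to every $L^k$, $k<\infty$, on the part of this cone where $t\ge t_1$.
\end{lem}

\begin{proof}
Assume the contrary. Let $p=\log^a(2+u^2)$ in the cone and $p=0$ outside, so that $p\in L^1_tL^k_x$ for all $k$. Extend the data of $u$ from the base of the cone to $H^1\times L^2(\R^N)$, and solve $\partial_t^2\tilde u-\Delta\tilde u=p\tilde u$. By the energy inequality and Gronwall's lemma, $(\tilde u,\partial_t\tilde u)$ is bounded in $H^1\times L^2$ up to time $T(x_0)$, and $\tilde u=u$ in the cone.

Let $t<T(x_0)$. The solution $u(t)$ is defined near the closed section of the cone at time $t$. Let $\zeta_\eta$ be a cut-off equal to $1$ within distance $\eta$ of this section and to $0$ beyond distance $2\eta$, with $|\nabla\zeta_\eta|\le C/\eta$. Since $u-\tilde u$ vanishes on the section, Poincar\'e's inequality shows that the data of $\zeta_\eta(u-\tilde u)$ at time $t$ tend to $0$ in $H^1\times L^2$ as $\eta\to0$.

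For small $\eta$, the data of $\tilde u+\zeta_\eta(u-\tilde u)$ are thus bounded independently of $t$. The corresponding solution of the nonlinear equation exists for a time independent of $t$. For $t$ close to $T(x_0)$, it extends $u$ beyond $z$, by finite speed of propagation. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} S. Alinhac, \emph{Blowup for nonlinear hyperbolic equations}, Birkh\"auser, 1995.

\bibitem{AM} C. Antonini and F. Merle, Optimal bounds on positive blow-up solutions for a semilinear wave equation, \emph{Int. Math. Res. Not.} (2001).

\bibitem{BM} I. Bia{\l}ynicki-Birula and J. Mycielski, Nonlinear wave mechanics, \emph{Ann. Physics} 100 (1976).

\bibitem{CF} L. A. Caffarelli and A. Friedman, The blow-up boundary for nonlinear wave equations, \emph{Trans. Amer. Math. Soc.} 297 (1986).

\bibitem{CKL} P. Cannarsa, V. Komornik and P. Loreti, Well posedness and control of semilinear wave equations with iterated logarithms, \emph{ESAIM Control Optim. Calc. Var.} 4 (1999).

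\bibitem{CS} P. Cannarsa and C. Sinestrari, \emph{Semiconcave functions, Hamilton--Jacobi equations, and optimal control}, Birkh\"auser, 2004.

\bibitem{CH} T. Cazenave and A. Haraux, \'Equations d'\'evolution avec non lin\'earit\'e logarithmique, \emph{Ann. Fac. Sci. Toulouse} 2 (1980).

\bibitem{GV} V. A. Galaktionov and J. L. V\'azquez, Regional blow up in a semilinear heat equation with convergence to a Hamilton--Jacobi equation, \emph{SIAM J. Math. Anal.} 24 (1993).

\bibitem{GK} Y. Giga and R. V. Kohn, Asymptotically self-similar blow-up of semilinear heat equations, \emph{Comm. Pure Appl. Math.} 38 (1985).

\bibitem{Ha} M. A. Hamza, The blow-up rate for a log non-scaling invariant semilinear wave equation in the conformal regime, arXiv:2604.05202.

\bibitem{HZ1} M. A. Hamza and H. Zaag, The blow-up rate for a non-scaling invariant semilinear wave equations, arXiv:1906.12059.

\bibitem{HZ2} M. A. Hamza and H. Zaag, The blow-up rate for a non-scaling invariant semilinear wave equations in higher dimensions, arXiv:2012.05374.

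\bibitem{HZ3} M. A. Hamza and H. Zaag, Blow-up rate for 1-d semilinear wave equations without scaling invariance at characteristic points, arXiv:2611.16004.

\bibitem{Le} H. A. Levine, Instability and nonexistence of global solutions to nonlinear wave equations of the form $Pu_{tt}=-Au+\mathcal F(u)$, \emph{Trans. Amer. Math. Soc.} 192 (1974).

\bibitem{MZ03} F. Merle and H. Zaag, Determination of the blow-up rate for the semilinear wave equation, \emph{Amer. J. Math.} 125 (2003).

\bibitem{MZ05a} F. Merle and H. Zaag, Determination of the blow-up rate for a critical semilinear wave equation, \emph{Math. Ann.} 331 (2005).

\bibitem{MZ05b} F. Merle and H. Zaag, On growth rate near the blow-up surface for semilinear wave equations, \emph{Int. Math. Res. Not.} (2005).

\bibitem{MZ07} F. Merle and H. Zaag, Existence and universality of the blow-up profile for the semilinear wave equation in one space dimension, \emph{J. Funct. Anal.} 253 (2007).

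\bibitem{MZ08} F. Merle and H. Zaag, Openness of the set of non-characteristic points and regularity of the blow-up curve for the 1 D semilinear wave equation, \emph{Comm. Math. Phys.} 282 (2008).

\bibitem{MZ12a} F. Merle and H. Zaag, Existence and classification of characteristic points at blow-up for a semilinear wave equation in one space dimension, \emph{Amer. J. Math.} 134 (2012).

\bibitem{MZ12b} F. Merle and H. Zaag, Isolatedness of characteristic points at blow-up for a 1-dimensional semilinear wave equation, \emph{Duke Math. J.} 161 (2012).

\bibitem{MZ15} F. Merle and H. Zaag, On the stability of the notion of non-characteristic point and blow-up profile for semilinear wave equations, \emph{Comm. Math. Phys.} 333 (2015).

\bibitem{RZ} T. Roy and H. Zaag, The blow-up rate for a loglog non-scaling invariant semilinear wave equation, arXiv:2308.12220.

\bibitem{Za} H. Zaag, Soliton resolution at blow-up for the subconformal nonlinear wave equation, arXiv:2609.17245.

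\bibitem{Zu} E. Zuazua, Exact controllability for semilinear wave equations in one space dimension, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 10 (1993).

\end{thebibliography}

\end{document}
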